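# Optimal bounds on anomalous relaxation and diffusion for fractional derivatives with completely monotone kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-singular memory kernels are widely used in place of the power law, but what they can describe has mostly been examined one kernel at a time. This study gives optimal bounds that hold at all times for every completely monotone kernel $k$, including the power-law, exponential, Mittag-Leffler and stretched exponential kernels. With $m(t)=\int_0^t k$ and diffusion coefficient $K$, the mean squared displacement lies between $2Kt/m(t)$ and $C_*$ times this value, where $C_*=1.2984\ldots$. This replaces the factor 2 in Erickson's renewal inequality by the best possible constant. The exponential kernel is the only non-singular kernel that attains it. We also determine the exact range of the relaxation function for each value of $\lambda t/m(t)$, where $\lambda$ is the relaxation coefficient. Finally, a stretched exponential kernel of small order $\alpha$ is shown to reproduce a given subdiffusive power law over a number of decades asymptotically proportional to $\alpha^{-1/2}$.

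**Keywords:** Anomalous relaxation and diffusion; Non-singular kernel; Stretched exponential kernel; Renewal inequality; Mean squared displacement

## 1. Introduction

Relaxation in complex media is often non-exponential, and the mean squared displacement (MSD) of a tracer often grows sublinearly. Equations with a memory kernel in the time derivative are a standard description of both effects [1–3]. Their use in modelling depends on knowing how the kernel controls the two observables.

Caputo and Fabrizio [4] replaced the power-law kernel by an exponential, and Atangana and Baleanu [5] used a Mittag-Leffler function. Sun, Hao, Zhang and Baleanu [6] showed that the exponential kernel yields exponential relaxation and a linear MSD. They proposed a stretched exponential kernel and reported, from numerical solutions, a wider range of behavior. Later work described crossovers for particular kernels [3,7] and the difficulties that bounded kernels cause at the initial time [8].

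The closest general estimates come from renewal theory and Volterra equations. The MSD equals $2KU(t)$, where $U$ is a renewal function, and Erickson's inequality [9] reads
$$t\le m(t)U(t)\le 2t.\tag{1}$$
See [10, Ch. III] for subordinators. The rectangular kernel attains the factor 2. For completely monotone kernels one can compare $m$ and $U$ separately with their Laplace transforms, as is customary in rheology [11]. This uses $1-e^{-\theta}\le C_*\theta/(1+\theta)$ twice and gives the factor $C_*^2\approx1.686$. We know of no better multiplicative bound. The bounds of Lorden [12] and Brown [13] are additive and require finite moments, and the recent theorem of Kevei [14] concerns the limit of $k(t)U(t)$. For the relaxation function $u$, Vergara and Zacher [15] proved
$$\frac{k(t)}{k(t)+\lambda}\le u(t)\le\frac1{1+\lambda U(t)}.\tag{2}$$
The Mittag-Leffler case is also due to Simon [16].

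In the following we find the optimal constant in (1) for completely monotone kernels and identify all extremal kernels. From this we obtain the exact ranges of the relaxation function and the MSD, and a sharpening of the lower bound in (2). We then apply the results to the kernel of [6]. As in that work, we consider one space dimension and a derivative in time.

## 2. Fractional derivative with completely monotone kernels

Let $\mathcal K$ be the set of nonzero measures $k=k_0\delta+k(t)\,dt$ on $[0,\infty)$, where $k_0\ge0$ and the density $k(t)$ is completely monotone and locally integrable. We call $k$ *non-singular* if $k_0=0$ and the density is bounded. Following Kochubei [2], we define
$$D_kf(t)=\frac{d}{dt}\big[k*(f-f_0)\big](t),\tag{3}$$
where $f_0$ is the initial datum. For absolutely continuous $f$ with $f(0)=f_0$, this is the Caputo type expression $k*f'$.

The Laplace transforms $\hat k$ of the elements of $\mathcal K$ are exactly the nonzero Stieltjes functions. This class is preserved by $\hat k(s)\mapsto1/(s\hat k(s))$ [17, Chs. 6–7]. Hence every $k\in\mathcal K$ has an *associate* $l\in\mathcal K$ with
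$$k*l=1,\tag{4}$$
and the associate of $l$ is $k$. The density of $k*l$ is continuous on $(0,\infty)$, so (4) holds at every $t>0$.

We interpret $D_kf=g$ as $f=f_0+l*g$. For a non-singular kernel, $l$ has an atom at zero and solutions may jump at $t=0$. The datum $f_0$ is then the value before the jump.

For $t>0$ put
$$m(t)=k([0,t]),\quad U(t)=l([0,t]),\quad P(t)=\frac{m(t)U(t)}t,\quad a=\frac{tk(t)}{m(t)},\quad b=\frac{tl(t)}{U(t)}.$$
The local exponents $a,b$ lie in $[0,1]$, and
$$tP'(t)=P(t)(a+b-1).\tag{5}$$
We will use the continuity theorem for Laplace transforms [18, XIII.1] in the following form. If $k_j,k\in\mathcal K$ and $\hat k_j\to\hat k$ pointwise, then $m_j(t)\to m(t)$ and $U_j(t)\to U(t)$ for all $t>0$.

The kernel $e^{-pt}$ has associate $\delta+p\,dt$. For this pair $P(t)=h(pt)$, where
$$h(\theta)=\Big(1+\frac1\theta\Big)(1-e^{-\theta}),\qquad h'(\theta)=\frac{n(\theta)}{\theta^2},\qquad n(\theta)=e^{-\theta}(1+\theta+\theta^2)-1.$$
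Since $n(0)=0$, $n'=\theta(1-\theta)e^{-\theta}$ and $n(\infty)=-1$, the function $n$ has a unique positive zero $\theta_*\approx1.7933$. Thus $h$ increases up to $\theta_*$ and then decreases. We set
$$C_*=h(\theta_*)=\frac{(1+\theta_*)^2}{1+\theta_*+\theta_*^2}=1.2984\ldots\tag{6}$$
The proofs use only the numerical facts $\theta_*>1.6$, $C_*\ge h(1.8)>1.2984$ and $0.20189<e^{-1.6}<0.20190$.

## 3. An optimal inequality for a kernel and its associate

**Theorem 1.** *Let $k\in\mathcal K$ and $t>0$.*

*(i) We have $1\le P(t)\le C_*$. Equality holds on the right if and only if $k$ is a multiple of $e^{-\theta_*s/t}ds$ or of $\delta+(\theta_*/t)\,ds$.*

*(ii) If $a$ or $b$ equals $\theta/(1+\theta)$ with $\theta_*\le\theta<\infty$, then $P(t)\le h(\theta)$.*

The proof tests (4) against an exponential weight, in the spirit of the Cramér–Lundberg method of risk theory. The rate of the weight is chosen from the local exponent $b$, and the remainder is controlled by the convexity of both kernels.

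### 3.1. Two identities

Fix $t$. Restrict $k$ and $l$ to $[0,t]$, rescale this interval to $[0,1]$, and normalize the masses to one. This gives probability measures $\kappa$ and $\ell$ whose densities at $1$ are $a$ and $b$. By (4), $\kappa*\ell$ has the constant density $1/P$ on $[0,1]$. Its total mass is one, so $P\ge1$.

Let $\mu$ and $\nu$ be minus the derivatives of the densities of $\kappa$ and $\ell$. Both are non-negative and non-increasing. With $\chi_y$ the indicator function of $[0,y]$,
$$\kappa=\kappa_0\delta+a\chi_1+\int_0^1\chi_y\,\mu(y)\,dy,\qquad \kappa_0+\int_0^1y\mu(y)\,dy=1-a,\tag{7}$$
and likewise for $\ell$. Write $\psi_j(v)=\sum_{i\ge j}v^i/i!$. For $\theta>0$ define
$$\Omega=\iint(y+z-1)_+\,\mu(y)\nu(z)\,dy\,dz,\qquad \Delta=\iint\psi_2\big(\theta(y+z-1)_+\big)\mu(y)\nu(z)\,dy\,dz,$$
$$\Psi_\mu=\int\psi_2(\theta y)\mu(y)\,dy,\qquad X=\theta(1-a)-a+\Psi_\mu,$$
$$\Psi_\nu=\int\psi_2(\theta z)\nu(z)\,dz,\qquad Y=\theta(1-b)-b+\Psi_\nu.$$
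All integrations are over $(0,1)$. The integrals are finite by (7) and $(y+z-1)_+\le yz$.

**Lemma 1.** *We have*
$$\frac1P=a+b-ab+\Omega,\tag{8}$$
$$\frac{\theta(1-e^{-\theta})}P=\theta(a+b-ab)-ab+e^{-\theta}XY-\Delta.\tag{9}$$

*Proof.* For $y,z\le1\le s$ we have $(\chi_y*\chi_z)(s)=(y+z-s)_+$. Evaluating the density of $\kappa*\ell$ at $1$ by (7) gives $ab+a(1-b)+b(1-a)+\Omega$, which is (8).

Next, (7) gives $\theta\int e^{\theta y}\kappa(dy)=X+ae^\theta$, and similarly $\theta\int e^{\theta z}\ell(dz)=Y+be^\theta$. Also
$$\theta^2\int_1^\infty e^{\theta s}(\chi_y*\chi_z)(s)\,ds=e^\theta\psi_2\big(\theta(y+z-1)_+\big).$$
The atoms at zero contribute nothing to $\kappa*\ell$ on $(1,\infty)$. We compute $\theta^2\int_{[0,1]}e^{\theta s}(\kappa*\ell)(ds)$ as the integral over $[0,\infty)$ minus the integral over $(1,\infty)$:
$$\frac{\theta(e^\theta-1)}P=(X+ae^\theta)(Y+be^\theta)-e^\theta\big[\Delta+a\Psi_\nu+b\Psi_\mu+ab\,\psi_2(\theta)\big].$$
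Expanding and dividing by $e^\theta$ gives (9). ∎

### 3.2. Estimate of the remainder

Define
$$R(\theta)=\frac{(6\theta+9)e^{-\theta}\psi_3(\theta)}{\theta^3}.$$

**Lemma 2.** *If $b=\theta/(1+\theta)$ with $\theta\ge1$, and $a+b\le1$, then*
$$\frac{1-e^{-\theta}}P\ge b-(R(\theta)-1)_+\,\Omega.\tag{10}$$

*Proof.* Since $\theta(1-b)=b$, we have $Y=\Psi_\nu$, and (9) becomes
$$\frac{\theta(1-e^{-\theta})}P=\theta b+e^{-\theta}X\Psi_\nu-\Delta.\tag{11}$$
The condition $a+b\le1$ means $a\le(1-a)/\theta$. Together with (7) and $\theta\ge1$, this gives
$$X\ge X_0:=\int\big[(\theta-\theta^{-1})y+\psi_2(\theta y)\big]\mu(y)\,dy.$$
We claim that
$$\Delta\le\frac{6\psi_4(\theta)}{\theta^2}\,\Omega,\qquad e^{-\theta}X_0\Psi_\nu\ge\rho\Delta,\qquad\text{where }\ \rho=e^{-\theta}\Big(e^\theta-\theta-\frac32\Big)\frac{\psi_3(\theta)}{\psi_4(\theta)}.\tag{12}$$

Both sides of each inequality are bilinear in $(\mu,\nu)$. A non-negative non-increasing function on $(0,1)$ is a positive mixture of the functions $\chi_y$, $0<y\le1$. It therefore suffices to take $\mu=\chi_y$ and $\nu=\chi_z$. With $w=(y+z-1)_+$, direct integration gives
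$$\Omega=\frac{w^3}6,\qquad \Delta=\frac{\psi_4(\theta w)}{\theta^2},\qquad \Psi_\nu=\frac{\psi_3(\theta z)}\theta,\qquad X_0=\frac{\frac12(\theta^2-1)y^2+\psi_3(\theta y)}\theta.$$
The first inequality in (12) follows from $\psi_4(\theta w)\le w^3\psi_4(\theta)$.

For the second we may assume $w>0$. Put $r(y)=\psi_3(\theta y)/\psi_3(\theta)$. This function has three properties.

- The power series gives $r(y)\le y^2$ for $y\le1$.
- Since $\psi_3'/\psi_3=1+v^2/(2\psi_3(v))$ decreases, $r$ is log-concave. As $w\le y,z\le1$ and $w+1=y+z$, we get $r(w)\le r(y)r(z)$.
- Since $\psi_3/\psi_4=1+v^3/(6\psi_4(v))$ decreases, $\psi_4(\theta w)\le\psi_4(\theta)r(w)$.

Using $\frac12(\theta^2-1)+\psi_3(\theta)=e^\theta-\theta-\frac32$, we obtain
$$X_0\Psi_\nu\ge\frac{(e^\theta-\theta-\frac32)\psi_3(\theta)}{\theta^2}\,r(y)r(z)\ge\Big(e^\theta-\theta-\frac32\Big)\frac{\psi_3(\theta)}{\psi_4(\theta)}\,\Delta.$$
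This proves (12).

Finally, $\psi_3(\theta)-\psi_4(\theta)=\theta^3/6$ gives $(1-\rho)\,6\psi_4(\theta)/\theta^2=\theta(R-1)$. Hence
$$\Delta-e^{-\theta}X\Psi_\nu\le(1-\rho)_+\Delta\le\theta(R-1)_+\Omega,$$
and (10) follows from (11). ∎

**Lemma 3.** *For $\theta\ge1.6$ we have $R(\theta)<1$. For $1\le\theta\le1.6$ we have*
$$\max(1,R(\theta))-e^{-\theta}\le\frac78,\qquad \theta-\frac87n(\theta)<0.2298\,(1+\theta)^2.\tag{13}$$

*Proof.* Expanding in powers of $\theta$ gives
$$e^\theta R(\theta)=\frac32+\sum_{j\ge1}c_j\frac{\theta^j}{j!},\qquad c_j=\frac{6j+27}{(j+1)(j+2)(j+3)}.$$
The sequence $c_j$ decreases, with $c_1=11/8$, $c_2=13/20$ and $c_3=3/8$. Thus
$$\frac{e^\theta(1-R)}\theta=-\frac1{2\theta}-\frac38+\sum_{j\ge2}(1-c_j)\frac{\theta^{j-1}}{j!}$$
is increasing. The first assertion follows from $R(1.6)=18.6\,(1-3.88e^{-1.6})/4.096<0.99$.

For $\theta\ge1$ the same series gives
$$e^\theta\Big(\frac78-R+e^{-\theta}\Big)\ge\frac38-\frac\theta2+\frac{9\theta^2}{80}+\frac{\theta^3}{12}\ge\frac16\Big(\theta-\frac32\Big)^2\ge0.$$
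Together with $1-e^{-1.6}<7/8$, this proves the first inequality in (13).

For the second, put $\Phi=0.2298(1+\theta)^2-\theta+\frac87n$. On $[1,1.6]$ we have $n'''=(\theta-1)(4-\theta)e^{-\theta}\ge0$, so $n''\ge n''(1)=-1/e$. Hence $\Phi''\ge0.4596-8/(7e)>0$. Moreover,
$$\Phi'(1.6)=0.19496-\tfrac87(0.96)e^{-1.6}<0,\qquad \Phi(1.6)=-0.046552+\tfrac87(5.16e^{-1.6}-1)>0.001.$$
So $\Phi$ is decreasing and positive on $[1,1.6]$. ∎

### 3.3. Proof of Theorem 1

The lower bound was proved in Section 3.1. The remaining assertions are symmetric in $k$ and $l$.

**(a) Part (ii).** Let $b=\theta/(1+\theta)$ with $\theta\ge\theta_*$. If $a+b\le1$, Lemmas 2 and 3 give $P\le(1-e^{-\theta})/b=h(\theta)$. If $a+b>1$, then (8) gives
$$\frac1P\ge b+(1-b)^2=\frac{1+\theta+\theta^2}{(1+\theta)^2}\ge\frac1{h(\theta)}.$$
The last inequality is equivalent to $n(\theta)\le0$.

**(b) Stationary points.** Suppose $P'(t)=0$. By (5), $a+b=1$, and we may assume $b\ge1/2$. If $b=1$, then (8) gives $P\le1$. Otherwise write $b=\theta/(1+\theta)$ with $\theta\ge1$, so that $ab=\theta/(1+\theta)^2$.

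If $\theta\ge1.6$, Lemmas 2 and 3 give $P\le h(\theta)\le C_*$.

If $\theta\le1.6$, insert $1/P=1-ab+\Omega$ into (10). This gives
$$\big(\max(1,R)-e^{-\theta}\big)\Omega\ge b-(1-e^{-\theta})(1-ab)=\frac{n(\theta)}{(1+\theta)^2}.$$
By (13),
$$\frac1P\ge1-\frac{\theta-\frac87n(\theta)}{(1+\theta)^2}>0.7702,$$
so $P<1.2984<C_*$.

Thus $P\le C_*$ at every stationary point, and equality requires $\theta=\theta_*$.

**(c) Arbitrary times.** Let $k_\varepsilon=k+\varepsilon\delta+\varepsilon\,dt$ with $\varepsilon>0$. Its density has a positive limit at infinity, so $a_\varepsilon\to1$ as $t\to\infty$. Also $s\hat l_\varepsilon(s)\to1/(k_0+\varepsilon)$ as $s\to\infty$. Hence $l_\varepsilon$ has no atom and its density has a finite positive limit at zero, so $b_\varepsilon\to1$ as $t\to0$.

By (8), $1\le P_\varepsilon\le1/\max(a_\varepsilon,b_\varepsilon)$, so $P_\varepsilon$ tends to $1$ at both ends of $(0,\infty)$. It therefore attains its maximum at a stationary point, and (b) gives $P_\varepsilon\le C_*$ everywhere. Letting $\varepsilon\to0$ gives $P\le C_*$.

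**(d) Equality.** If $P(t)=C_*$, then $t$ is stationary and $\theta=\theta_*$ in (b). By (6), $a+b-ab=1/C_*$, so (8) gives $\Omega=0$. A non-constant completely monotone function has a strictly negative derivative. Hence one of $k,l$ has constant density.

Since $P(t)>1$, that kernel is a multiple of $\delta+p\,ds$ with $p>0$, and the other is a multiple of $e^{-ps}ds$. Then $P(t)=h(pt)$, which equals $C_*$ exactly when $pt=\theta_*$. ∎

**Remarks.** A slightly weaker bound holds without complete monotonicity. Suppose only that $k$ and $l$ satisfy (4) and have non-increasing densities, with possible atoms at zero. This covers every log-convex kernel [17, Ch. 11]. Then $P\le4/3$.

Indeed, $P$ is locally Lipschitz, and $P\le2$ because $m(t)U(t)\le(k*l)([0,2t])$. For almost every $t$, (5) holds and the proof of (8) gives $(1-a)(1-b)\ge1-1/P$. Wherever $P>p>4/3$, it follows that
$$\frac{tP'}P\le1-2\sqrt{1-1/p}<0.$$
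If $P$ exceeded such a $p$ at one time, it would grow without bound as $t$ decreases to zero. This contradicts $P\le2$.

## 4. Completely monotone kernels in characterizing relaxation and diffusion

### 4.1. Relaxation equation

Consider $D_ku=-\lambda u$ with $\lambda>0$ and initial datum $1$. Then $\hat u=\hat k/(s\hat k+\lambda)$. Define
$$\xi=\frac{\lambda t}{m(t)},\qquad L(\xi)=\begin{cases}1-C_*\dfrac{\xi}{1+\xi},&0<\xi\le\theta_*,\\[2mm] e^{-\xi},&\xi\ge\theta_*.\end{cases}$$

**Theorem 2.** *For all $k\in\mathcal K$, $\lambda>0$ and $t>0$,*
$$L(\xi)\le u(t)\le\frac1{1+\xi}.\tag{14}$$
*For each $\xi>0$, both bounds are attained in $\mathcal K$, and every value strictly between them is attained by a non-singular kernel that is a sum of two exponentials. Moreover,*
$$u(t)\ge\frac{k(t)+\lambda e^{-\theta}}{k(t)+\lambda}\qquad\text{whenever}\quad \theta:=\frac{t(k(t)+\lambda)}{m(t)-tk(t)}\ge\theta_*.\tag{15}$$

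*Proof.* If $k$ is a multiple of $dt$, then $u=1/(1+\xi)$ and $\theta=\infty$, and both inequalities hold. In all other cases $\theta$ is finite and $\theta\ge\xi$.

The kernel $k+\lambda\,dt$ belongs to $\mathcal K$. We mark its quantities by the index $\lambda$. Its associate has transform $1/(s\hat k+\lambda)$, so $1-u=\lambda U_\lambda$. Since $m_\lambda=m+\lambda t$,
$$1-u(t)=P_\lambda(t)\,\frac\xi{1+\xi},\qquad a_\lambda=\frac\theta{1+\theta}.\tag{16}$$
Theorem 1(i) now gives the upper bound and the first branch of $L$.

If $\theta\ge\theta_*$, Theorem 1(ii) gives $P_\lambda\le h(\theta)$. This proves (15), because $\xi/(1+\xi)=a_\lambda\lambda/(k(t)+\lambda)$. If $\xi\ge\theta_*$, then $h(\theta)\le h(\xi)$, and (16) gives $u\ge e^{-\xi}$.

For attainment we rescale to $t=1$ and take $\lambda=\xi m(1)$.

- The constant kernel gives $u=1/(1+\xi)$.
- For $\xi\ge\theta_*$, the kernel $\delta$ gives $u=e^{-\xi}$.
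- For $\xi<\theta_*$, take $k=\delta+c\,ds$ with $c=(\theta_*-\xi)/(1+\xi)$. Then $c+\lambda=\theta_*$, so $P_\lambda(1)=C_*$ and $u=L(\xi)$.

Each of these kernels is a limit, in the sense of Laplace transforms, of kernels $c_1e^{-p_1s}+c_2e^{-p_2s}$ with positive parameters. The value $u(1)$ is continuous under such limits, and the parameter set is connected. Hence every intermediate value occurs. ∎

**Remarks.** The upper bound in (14) already follows from (1) and (2). The new parts are the lower envelope and the exactness of the range. Once $\xi\ge\theta_*$, no kernel in $\mathcal K$ relaxes further than the classical derivative with the same $m(t)$. This fails for every smaller $\xi$. Bound (15) strengthens the lower bound in (2), with equality for $k=k_0\delta+c\,dt$.

### 4.2. Mean squared displacement of the diffusion model

Consider $D_kc=K\,\partial_x^2c$ on the line, with initial datum $\delta(x)$. The Fourier transform of $c(\cdot,t)$ at wave number $q$ is the relaxation function with $\lambda=Kq^2$. By subordination, $c(\cdot,t)$ is a probability distribution and a mixture of centered Gaussians [2,19]. Therefore
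$$\langle x^2(t)\rangle=2K\lim_{\lambda\to0}\frac{1-u(t)}\lambda=2KU(t).$$

**Theorem 3.** *For all $k\in\mathcal K$, $t>0$ and $0<p\le2$,*
$$1\le\frac{\langle|x(t)|^p\rangle}{\Gamma(1+p)\,(Kt/m(t))^{p/2}}\le C_*.\tag{17}$$
*In particular,*
$$\frac{2Kt}{m(t)}\le\langle x^2(t)\rangle\le C_*\,\frac{2Kt}{m(t)}.\tag{18}$$
*Both constants in (18) are optimal among non-singular kernels. In that class, the upper bound is attained only by multiples of $e^{-t/\tau}$, at the time $t=\theta_*\tau$.*

*Proof.* The assertions for $p=2$ follow from Theorem 1(i) and from $h(0+)=1$.

For $p<2$, the absolute moment is a fixed positive multiple of $\int_0^\infty(1-u)q^{-1-p}dq$, with $\lambda=Kq^2$. By (16), $1-u$ lies between $\xi/(1+\xi)$ and $C_*\xi/(1+\xi)$. The function $1/(1+\xi)=1/(1+Kq^2t/m)$ is the characteristic function of a Laplace distribution, whose $p$-th absolute moment is $\Gamma(1+p)(Kt/m)^{p/2}$. ∎

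**Remarks.** Multiplying $2Kt/m(t)$ by $2C_*/(1+C_*)$ gives the MSD with relative error below $13\%$, for every kernel in $\mathcal K$ and at every time. The corresponding guarantee from (1) is $1/3$.

For the Caputo–Fabrizio kernel $(1-\alpha)^{-1}e^{-\alpha t/(1-\alpha)}$, the MSD is $2K(1-\alpha+\alpha t)$. The constant term, which does not appear in [6], is the initial jump.

## 5. Fractional derivative with a stretched exponential kernel

The kernel proposed in [6] has the form
$$k(t)=Ae^{-(t/\tau)^\alpha},\qquad 0<\alpha<1,$$
with $\tau=((1-\alpha)/\alpha)^{1/\alpha}$. It is completely monotone, and we allow any $A,\tau>0$. Put $\zeta=\alpha(t/\tau)^\alpha$. The series for the lower incomplete gamma function gives
$$m(t)=t\,k(t)\,S(\zeta),\qquad S(\zeta)=\sum_{j\ge0}\frac{\zeta^j}{(1+\alpha)(1+2\alpha)\cdots(1+j\alpha)}.\tag{19}$$
Thus (14), (15) and (17) are explicit bounds for the models that were solved numerically in [6].

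These bounds also determine how long the anomalous regime lasts. Fix an exponent $0<\beta<1$ and a tolerance $Q>1$. Call $[t_1,t_2]$ *admissible* if the maximum of $\langle x^2(t)\rangle/t^\beta$ on it is at most $Q$ times the minimum. Let $T_\alpha$ be the supremum of $\ln(t_2/t_1)$ over admissible intervals.

**Theorem 4.** *With $v=\ln(QC_*)/(\beta(1-\beta))$,*
$$T_\alpha\le2v+\sqrt{\frac{8v}\alpha}\quad(0<\alpha<1),\qquad T_\alpha\sim\sqrt{\frac{8\ln Q}{\alpha\beta}}\quad(\alpha\to0).\tag{20}$$

*Proof.* **(a) Upper bound.** Use the variable $\eta=\ln t$, and put $W=\ln(t^{1-\beta}/m(t))$ and $g=1-1/S$. Then $dW/d\eta=g-\beta$. Since $\zeta S'\ge S-1$,
$$\frac{dg}{d\eta}=\frac{\alpha\zeta S'(\zeta)}{S(\zeta)^2}\ge\alpha g(1-g).$$
The function $g$ increases from $0$ to $1$, so it equals $\beta$ at a unique point $\eta_0$. Comparison with the logistic equation gives
$$|g(\eta)-\beta|\ge\beta(1-\beta)\big(1-e^{-\alpha|\eta-\eta_0|}\big).$$

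Take an admissible interval of length $T$ in $\eta$. By (18), the oscillation of $W$ on it is at most $\ln(QC_*)$. The half of the interval farther from $\eta_0$ lies on one side of $\eta_0$, at some distance $d\ge0$. Therefore
$$v\ge\int_d^{d+T/2}(1-e^{-\alpha s})\,ds.\tag{21}$$
With $r=\alpha T/2$, this implies $\alpha v\ge e^{-r}-1+r\ge r^2/(2+r)$. Hence $r\le\alpha v+\sqrt{2\alpha v}$, which is the first assertion.

**(b) The limit $\alpha\to0$.** By (19), $S$ and $S'$ converge locally uniformly on $[0,1)$ to $(1-\zeta)^{-1}$ and its derivative. Thus $g\to\zeta$ and $\alpha^{-1}dg/d\eta\to\zeta$. In particular, $\zeta(\eta_0)\to\beta$.

Write $\eta=\eta_0+\sigma/\sqrt\alpha$. Uniformly for bounded $\sigma$, we have $\zeta=\zeta(\eta_0)e^{\sigma\sqrt\alpha}\to\beta$, and so
$$W(\eta)-W(\eta_0)\to\beta\sigma^2/2.$$
In the same range, the rescaled kernel satisfies
$$\frac{k(ts)}{k(t)}=\exp\frac{\zeta(1-s^\alpha)}\alpha\to s^{-\beta},$$
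and it is bounded by $\max(1,s^{-\zeta})$. Its Laplace transform converges by dominated convergence. Rescaling does not change the value of $P$. Hence $P(t)$ converges, uniformly for bounded $\sigma$, to its constant value for the kernel $s^{-\beta}$.

Since $\langle x^2\rangle/t^\beta=2KPe^W$, the logarithm of this ratio, minus its value at $\eta_0$, converges locally uniformly to $\beta\sigma^2/2$. The longest interval on which this parabola has oscillation at most $\ln Q$ has length $\sqrt{8\ln Q/\beta}$. This gives the lower asymptotic bound.

For the upper one, consider admissible intervals with $T\ge c/\sqrt\alpha$, for a fixed $c>0$. By (21), $1-e^{-\alpha d}\le2v/T$, so $d=O(\alpha^{-1/2})$. Part (a) gives $T=O(\alpha^{-1/2})$. These intervals therefore remain in a bounded range of $\sigma$, where the convergence applies. ∎

**Remarks.** Theorem 4 makes the wider range observed in [6] quantitative. The stretched exponential family can imitate any subdiffusive exponent, to any tolerance, over arbitrarily many decades. No single member does so indefinitely: covering $N$ decades requires $\alpha=O(N^{-2})$.

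## 6. Conclusions

For every completely monotone kernel, the single number $m(t)$ determines the MSD within the optimal factor $C_*=1.2984\ldots$. It also confines the relaxation function to the exact range (14). The exponential kernel is the only non-singular extremal for the MSD. For the stretched exponential kernel, the bounds are explicit and give the leading asymptotics of the length of the anomalous regime.

Some questions remain open. For pairs of kernels that are only non-increasing, we have shown that the best constant lies in $[C_*,4/3]$, but we have not determined it. The Gaussian kernel and the kernel depending on $(t-\tau)/t$, both discussed in [6], are outside $\mathcal K$ and are not covered here.
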